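# A short proof of the short-time decay law for hypocoercive operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achleitner, Arnold, Mehrmann and Nigsch showed that a bounded accretive operator $C$ on a Hilbert space has hypocoercivity index $m$ if and only if $\|e^{-tC}\|=1-ct^{2m+1}+o(t^{2m+1})$ for some $c>0$, and they determined $c$. We give a self-contained proof of about one page, for every index and with the sharp constant. One bound is the Cauchy–Schwarz inequality against a Legendre polynomial. The other is Taylor's formula for the same polynomial. We also show that the remainder is $O(t^{2m+2})$ under a closed-range condition, and that no rate better than $o(t^{2m+1})$ holds in general when $m\ge1$.

## 1. The theorem

Let $\mathcal H\neq\{0\}$ be a real or complex Hilbert space. Let $C$ be a bounded operator on $\mathcal H$ that is *accretive*, meaning $C_H:=(C+C^*)/2\ge0$. Put $B:=\sqrt{C_H}$.

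The operator $C$ is *hypocoercive* if $\|e^{-tC}\|\le Me^{-\lambda t}$ for some $M,\lambda>0$ and all $t\ge0$. Its *hypocoercivity index* is the least integer $m\ge0$ for which there is $\kappa>0$ with

$$
\sum_{j=0}^m\|BC^jx\|^2\ge\kappa\|x\|^2\qquad\text{for all }x\in\mathcal H. \tag{1}
$$

Equivalently, $\sum_{j=0}^m(C^*)^jC_HC^j\ge\kappa I$. If there is no such $m$, we call the index infinite.

For an integer $n\ge0$ and $\delta>0$, let

$$
E_n(\delta):=\{x\in\mathcal H:\ \|x\|=1,\ \ \|BC^jx\|\le\delta\ \text{ for }0\le j<n\}.
$$

The index is at least $n$ exactly when $E_n(\delta)\ne\emptyset$ for every $\delta>0$. If the index is $m<\infty$, define

$$
\beta(\delta):=\inf_{x\in E_m(\delta)}\|BC^mx\|,\qquad \beta:=\lim_{\delta\downarrow0}\beta(\delta).
$$

The limit exists because $\beta(\delta)$ is nonincreasing in $\delta$ and at most $\|BC^m\|$. By (1), $\beta(\delta)^2\ge\kappa-m\delta^2$, so $\beta>0$. Finally, let

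$$
\gamma_k:=\frac{1}{(2k+1)!\binom{2k}{k}}=\frac{(k!)^2}{(2k)!\,(2k+1)!}.
$$

**Theorem 1** ([2, Theorems 4.1 and 4.6]). *Let $C$ be bounded and accretive.*

**(a)** *If $C$ has finite index $m$, then with $a=2m+1$ and $c=\gamma_m\beta^2>0$,*

$$
\|e^{-tC}\|=1-ct^{a}+o(t^{a})\qquad(t\downarrow0). \tag{2}
$$

*In particular, for any $c_1>c>c_2>0$ there is $t_0>0$ such that*

$$
1-c_1t^a\le\|e^{-tC}\|\le1-c_2t^a\qquad(0\le t\le t_0).
$$

**(b)** *Conversely, if (2) holds for some real numbers $a,c>0$, then $a$ is an odd integer and $C$ is hypocoercive with index $(a-1)/2$.*

**(c)** *$C$ is hypocoercive if and only if its index is finite.*

In [2] the two-sided bound is stated with additional terms of order $t^{a+1}$, which we may thus take to be zero. The constraints defining $c$ are written there as $\|BC^jx\|^2\le\delta$, which gives the same limit.

## 2. Previous proofs and what is new

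Achleitner, Arnold and Carlen [1] proved the theorem for matrices, with remainder $O(t^{a+1})$. Achleitner, Arnold, Mehrmann and Nigsch [2] proved it in separable Hilbert spaces. They use a combinatorial sum-of-squares identity from [1], case distinctions on the initial vector, and a recursively defined test vector. Their upper bound on the norm is written out only for $m\le1$.

The simplest proof of the full theorem that we know of is by Arnold, Egger, Mehrmann and Nigsch [3, Section 3]. It covers every $m$ and takes four lemmas and two intermediate theorems. It expands $\|e^{-tC}x\|^2$ to order $2m+1$ and minimizes the resulting quadratic form using the explicit inverse of the Hilbert matrix. It then controls almost extremal vectors by induction on $m$.

In finite dimensions, the underlying Gramian asymptotics also belong to the theory of fast controls, due to Seidman [7] and Seidman and Yong [8]. See [5, §1.2] for an exposition and [10] for refinements. That theory decomposes the state space along the Kalman filtration. In infinite dimensions the corresponding kernels do not determine the index: the operators in Theorem 2(iii) below have $\ker B=\{0\}$ and any prescribed index $m\ge1$.

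**What is new** is the proof in Section 3. We keep the outline of [1–3], with a polynomial test vector for one bound and an almost extremal vector for the other. However, we never expand a squared norm. We work instead with the function $s\mapsto Be^{-stC}x$, which is linear in $x$. This removes the technical steps of [3] as follows.

| Step in [3] | Replacement here |
|---|---|
| Expansion of the squared norm under a priori decay assumptions (Lemma 3.2) | The exact energy identity (3) |
| Lagrange multipliers and the inverse Hilbert matrix (Lemma 3.1) | The beta integral (5) |
| Case analysis of a fourfold sum for the test vector (Theorem 3.3) | Taylor's formula for one polynomial, giving (6) |
| A vector-valued Hilbert matrix inequality and an induction on $m$ (Lemmas 3.5 and 3.6) | One Cauchy–Schwarz inequality (8), valid for every unit vector |

The proof uses no result of [1–3] and needs no separate treatment of $m=0$. Its ingredients are classical. The energy identity is standard and is used for short-time comparison estimates by Roschkowski and Gernandt [6]. The connection between the Hilbert matrix and Legendre polynomials goes back to Hilbert [4].

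Section 4, which is not needed for Theorem 1, adds results on the size of the remainder in (2).

## 3. Proof of Theorem 1

Write $A:=-C$, and let $\|\cdot\|_2$ denote the $L^2(0,1)$ norm of a scalar or $\mathcal H$-valued function.

### Two identities

For $t>0$ and $x\in\mathcal H$, define

$$
f_{t,x}(s):=Be^{stA}x\quad(0\le s\le1),\qquad \sigma(t):=\inf_{\|x\|=1}\|f_{t,x}\|_2 .
$$

We have $\frac{d}{ds}\|e^{stA}x\|^2=-2t\|f_{t,x}(s)\|^2$. Integrating over $[0,1]$ and taking the supremum over unit vectors gives

$$
\|e^{-tC}\|^2=1-2t\,\sigma(t)^2. \tag{3}
$$

Next, define the shifted Legendre polynomials $L_k$ by Rodrigues' formula, normalized as

$$
w_k(s):=\frac{s^k(1-s)^k}{(2k)!},\qquad L_k:=(-1)^kw_k^{(k)} .
$$

Then $L_k$ has degree $k$ and $L_k^{(k)}=1$. Since $w_k$ vanishes to order $k$ at $0$ and $1$, integrating by parts $k$ times gives

$$
\int_0^1L_k\,f\,ds=\int_0^1w_k\,f^{(k)}\,ds \tag{4}
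$$

for every smooth scalar or $\mathcal H$-valued $f$. Taking $f=L_k$ and using Euler's beta integral, we get

$$
\|L_k\|_2^2=\int_0^1w_k\,ds=\gamma_k. \tag{5}
$$

### Proof of (a)

Let the index be $m<\infty$. By (3), it suffices to show that $t^{-m}\sigma(t)\to\sqrt{\gamma_m}\,\beta$ as $t\downarrow0$.

Below, $t>0$ is sufficiently small. The required smallness and the constants in $O(\cdot)$ depend only on $m$ and $\|C\|$. In particular, they do not depend on $s\in[0,1]$, on $\delta$, or on the unit vectors $x,y$.

**Upper bound for $\sigma$.** Put

$$
Q_t:=\sum_{i=0}^mL_m^{(m-i)}(0)\,(tA)^i=I+O(t),
$$

and multiply by the series for $e^{stA}$. For $j\le m$, the coefficient of $(tA)^j$ in the product is

$$
\sum_{k=0}^j\frac{s^k}{k!}\,L_m^{(m-j+k)}(0)=L_m^{(m-j)}(s),
$$

by Taylor's formula for the polynomial $L_m^{(m-j)}$ of degree $j$. Hence

$$
e^{stA}Q_t=\sum_{j=0}^mL_m^{(m-j)}(s)\,(tA)^j+O(t^{m+1}). \tag{6}
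$$

Apply (6) to a vector $y\in E_m(\delta)$, and then apply $B$. The terms with $j<m$ are $O(\delta)$, so

$$
f_{t,Q_ty}(s)=t^mL_m(s)\,BA^my+O(\delta+t^{m+1}).
$$

By (5) and $\|Q_ty\|=1+O(t)$,

$$
\sigma(t)\le\frac{\|f_{t,Q_ty}\|_2}{\|Q_ty\|}\le\sqrt{\gamma_m}\,t^m\|BC^my\|+O(\delta+t^{m+1}).
$$

Keeping $t$ fixed, take the infimum over $y\in E_m(\delta)$ and let $\delta\downarrow0$. This gives

$$
t^{-m}\sigma(t)\le\sqrt{\gamma_m}\,\beta+O(t). \tag{7}
$$

**Lower bound for $\sigma$.** Let $x$ be any unit vector and let $0\le k\le m$. Then

$$
f_{t,x}^{(k)}(s)=t^kBA^ke^{stA}x=t^kBA^kx+O(t^{k+1}),
$$

so (4) and (5) give

$$
\int_0^1L_k\,f_{t,x}\,ds=\gamma_k\,t^kBA^kx+O(t^{k+1}).
$$

By Cauchy–Schwarz and (5), the left side has norm at most $\sqrt{\gamma_k}\,\|f_{t,x}\|_2$. Therefore

$$
\sqrt{\gamma_k}\,\|BC^kx\|\le t^{-k}\|f_{t,x}\|_2+O(t)\qquad(0\le k\le m). \tag{8}
$$

Now choose a unit vector $x$ with $\|f_{t,x}\|_2\le\sigma(t)+t^{m+1}$. By (7), $\|f_{t,x}\|_2=O(t^m)$. The cases $k<m$ of (8) then show that $x\in E_m(Kt)$, where $K>0$ depends only on $m$ and $\|C\|$. Thus $\|BC^mx\|\ge\beta(Kt)$, and the case $k=m$ gives

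$$
\sqrt{\gamma_m}\,\beta(Kt)\le t^{-m}\sigma(t)+O(t). \tag{9}
$$

Since $\beta(Kt)\to\beta$, the bounds (7) and (9) prove (a).

### Proof of (c) and (b)

If the index is finite, (a) gives $\tau>0$ with $\rho:=\|e^{-\tau C}\|<1$. The semigroup is contractive by (3), so $\|e^{-tC}\|\le\rho^{\lfloor t/\tau\rfloor}$. Hence $C$ is hypocoercive.

If the index is infinite, choose $x_n\in E_n(1/n)$ for each $n\ge1$. For every fixed $t>0$, the exponential series gives

$$
\sigma(t)\le\sum_{j\ge0}\frac{t^j}{j!}\|BC^jx_n\|\le\frac{e^t}{n}+\|B\|\sum_{j\ge n}\frac{(t\|C\|)^j}{j!}\longrightarrow0\qquad(n\to\infty).
$$

By (3), $\|e^{-tC}\|=1$ for all $t$, so $C$ is not hypocoercive. This proves (c).

Finally, suppose (2) holds with some $a,c>0$. Then $\|e^{-tC}\|<1$ for small $t>0$. By the preceding two paragraphs, the index $m$ is finite and $C$ is hypocoercive. Comparison with (a) gives $a=2m+1$ and $c=\gamma_m\beta^2$. This proves (b). ∎

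**Remark.** Reading off the coefficients of $w_m$ gives

$$
Q_t=\sum_{i=0}^m\binom mi\frac{(2m-i)!}{(2m)!}\,(tC)^i .
$$

This is the denominator of the $(m,m)$ Padé approximant of $e^{-tC}$. For $m=1$ we have $L_1(s)=s-\frac12$, $Q_t=I+\frac t2C$ and $\gamma_1=\frac1{12}$. Related energy identities for these approximants are due to Sun, Wei and Wu [9].

## 4. The remainder

Remark 4.3 of [2] notes that the proof there gives no rate for the remainder in (2). It also reports an example of G. M. Graf in which $\|e^{-tC}\|$ is not analytic at $0$. We have not seen that example, and part (iii) below may overlap with it.

For $C$ of finite index $m$, with $a$ and $c$ as in Theorem 1(a), write

$$
r(t):=\|e^{-tC}\|-1+ct^a .
$$

**Theorem 2.**

**(i)** *There is $K>0$, depending only on $m$ and $\|C\|$, such that for small $t>0$,*

$$
-Kt^{a+1}\le r(t)\le Kt^a\bigl(t+\beta-\beta(Kt)\bigr).
$$

**(ii)** *If $S:=\sum_{j<m}(C^*)^jC_HC^j$ has closed range, then $r(t)=O(t^{a+1})$, with a constant depending on $C$. This includes the remainder estimate for matrices in [1].*

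**(iii)** *Let $m\ge1$, and let $\omega:(0,1)\to(0,\infty)$ satisfy $\omega(t)\to0$ as $t\downarrow0$. There is a bounded accretive operator of index $m$ on a separable Hilbert space for which*

$$
\limsup_{t\downarrow0}\frac{r(t)}{t^a\,\omega(t)}=\infty .
$$

*Proof.* (i) Let $u:=t^{-m}\sigma(t)$, which is bounded by (7). Taking the square root in (3) and using $2a\ge a+1$, we obtain

$$
r(t)=t^a(\sqrt c+u)(\sqrt c-u)+O(t^{a+1}).
$$

Bound $\sqrt c-u$ from below by (7) and from above by (9). The claim follows after enlarging $K$, which can only increase $\beta-\beta(Kt)$.

(ii) Let $\Pi$ be the orthogonal projection onto $\ker S=\bigcap_{j<m}\ker BC^j$. Since $S\ge0$ has closed range, there is $\eta>0$ with $\langle Sx,x\rangle\ge\eta^2\|x-\Pi x\|^2$ for all $x$. Thus every $x\in E_m(\delta)$ satisfies $\|x-\Pi x\|\le\sqrt m\,\delta/\eta$.

For small $\delta$, the unit vector $y:=\Pi x/\|\Pi x\|$ is therefore defined, and $\|x-y\|\le2\sqrt m\,\delta/\eta$. It lies in $E_m(\delta')$ for every $\delta'>0$, so $\|BC^my\|\ge\beta$. Taking the infimum over $x$ gives

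$$
\beta-\beta(\delta)\le2\sqrt m\,\|BC^m\|\,\delta/\eta .
$$

Now apply (i).

(iii) Let $D$ be the $(m+1)\times(m+1)$ matrix with $D_{11}=1$, $D_{i,i+1}=1$, $D_{i+1,i}=-1$ and all other entries zero (compare [1, Example 2.6]). Then $D_H$ is the projection onto the first coordinate. For $j\le m$, the first coordinate of $D^jx$ is $x_{j+1}$ plus a linear combination of $x_1,\dots,x_j$. So $D$ is accretive and has index $m$.

Let $c>0$ be the constant of $D$ in Theorem 1(a). The function $\varphi(t):=-\log\|e^{-tD}\|$ is nonnegative and nondecreasing. By (ii), $\varphi(t)=ct^a+O(t^{a+1})$.

For $n\ge2$, put $b_n:=(1-1/n)^{1/a}$, and choose a decreasing sequence $t_n>0$ with $t_n+\omega(t_n)\le n^{-2}$. The operator

$$
C:=\bigoplus_{n\ge2}\bigl(b_nD+t_n^aI\bigr)
$$

is bounded and accretive, and

$$
\Phi(t):=-\log\|e^{-tC}\|=\inf_{n\ge2}\bigl(t_n^a\,t+\varphi(b_nt)\bigr).
$$

For every $N\ge2$,

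$$
\min\{t_N^a\,t,\ \varphi(b_Nt)\}\le\Phi(t)\le\varphi(t).
$$

The first inequality follows by treating $n\le N$ and $n\ge N$ separately, and the second by letting $n\to\infty$. Divide by $t^a$, let $t\downarrow0$, and then let $N\to\infty$. Since $a>1$, we get $\Phi(t)/t^a\to c$. By Theorem 1, $C$ has index $m$ and the same constant $c$ as $D$.

Finally, $e^{-\Phi}\ge1-\Phi$ gives

$$
r(t_n)\ge ct_n^a-t_n^{a+1}-\varphi(b_nt_n)=t_n^a\Bigl(\frac cn+O(n^{-2})\Bigr).
$$

Since $\omega(t_n)\le n^{-2}$, the quotient $r(t_n)/(t_n^a\omega(t_n))$ tends to infinity. ∎
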